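\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\HC}{$H$-\textsc{Contractibility}}

\title{On the Complexity of $H$-\textsc{Contractibility}\\ for Patterns Without a Dominating Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \HC\ problem, a graph $H$ is fixed, and the task is to decide whether an input graph can be turned into $H$ by edge contractions. Brouwer and Veldman began to classify its complexity in 1987. Levin, Paulusma, and Woeginger (Networks, 2008) showed that for connected $H$ on at most five vertices, the problem is solvable in polynomial time if $H$ has a dominating vertex and is \NP-complete otherwise. The first half of this rule is known to fail for larger graphs, while the second half has remained open. We prove it: \HC\ is \NP-complete for every connected graph $H$ without a dominating vertex.

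We also show that the first half fails far more often than was known. If $H$ contains an induced path or cycle on four vertices, then the problem is \NP-complete whenever $H$ is $9$-connected or has at least five dominating vertices. This gives an \NP-complete pattern with a dominating vertex on $9$ vertices. The smallest earlier example we know of has $69$.
\end{abstract}

\section{Introduction}

A containment problem asks whether a pattern $H$ can be obtained from a graph $G$ by prescribed operations. For some choices of operations, the complexity is understood for every fixed pattern. Subgraphs and induced subgraphs can be found by exhaustive search, and Robertson and Seymour~\cite{RS} showed that every fixed minor can be detected in polynomial time. When edge contraction is the only operation, no classification is known. Since nothing may be deleted, every vertex of $G$ must become part of some vertex of $H$ without creating an edge that $H$ lacks. For a fixed graph $H$, the problem is defined as follows.

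\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\HC\\
\textbf{Input:} A graph $G$.\\
\textbf{Question:} Is there a sequence of edge contractions that turns $G$ into a graph isomorphic to $H$?
\end{minipage}}
\medskip

Brouwer and Veldman~\cite{BV} proved that the problem is already \NP-complete when $H$ is the path $P_4$ or the cycle $C_4$ on four vertices. More generally, they settled all connected triangle-free patterns: stars give polynomial-time problems, and all others give \NP-complete ones. Levin, Paulusma, and Woeginger~\cite{LPW1,LPW2} settled all patterns on at most five vertices. For connected patterns, their answer depends only on whether $H$ has a \emph{dominating vertex}, that is, a vertex adjacent to all the others. The problem is solvable in polynomial time if it does, and it is \NP-complete if it does not. Other work restricts the input graph, for example to a fixed surface~\cite{KT}, or takes the number of contractions as a parameter and lets the target range over a graph class~\cite{GM,ST}.

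These results suggested that the presence of a dominating vertex decides the complexity for every connected pattern. Van 't Hof, Kami\'nski, Paulusma, Szeider, and Thilikos~\cite{HKPST} refuted one direction of this conjecture. Starting from a hard case of induced minor testing due to Fellows et al.~\cite{FKMP}, they found \NP-complete patterns with a dominating vertex, the smallest of which has $69$ vertices. The other direction says that every connected pattern without a dominating vertex is hard. To the best of our knowledge it has remained open. Our main result proves it.

\begin{theorem}\label{thm:main}
If some connected component of $H$ has no dominating vertex, then \HC\ is \NP-complete.
\end{theorem}

The theorem covers almost all graphs. It also completes the classification for connected regular patterns: the problem is solvable in polynomial time if $H$ is complete~\cite{RS}, and is \NP-complete otherwise.

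We start from the gadget that Brouwer and Veldman built for $P_4$, and put it in place of an edge of $H$. For a general pattern, the difficulty is that the resulting graph may contract to $H$ in an unintended way. Our way of controlling this resembles two ideas from the work of Saurabh and Tale~\cite{ST} on \textsc{Maximum Degree Contraction}. Their algorithm prepares a family of vertex labelings in advance, so that for any unknown solution, some labeling marks the vertices of the solution and none of their neighbors. Their lower bound for compression uses more copies of a vertex than a solution can treat one by one. This forces certain vertices to be merged, and the connectivity of the merged sets then encodes a domination problem.

We build a family of the first kind \emph{into the instance}, with many copies of a vertex for each member of the family. However the instance is contracted, some member is suited to that particular contraction, and its copies reveal a solution to the source problem. Saurabh and Tale use universal sets as their family. We need to avoid a set of unbounded size, so we use all subsets of bounded size instead. The remaining ingredient is an extremal choice of the edge to be replaced, inside a minimum connected dominating set of $H$.

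Next, we turn to patterns that may have dominating vertices. A graph is \emph{trivially perfect} if it has no induced $P_4$ and no induced $C_4$.

\begin{theorem}\label{thm:connected}
Let $H$ be a graph that is not trivially perfect. If $H$ is $9$-connected or has at least five dominating vertices, then \HC\ is \NP-complete.
\end{theorem}

For example, take $C_4$ and add $i$ dominating vertices. The resulting pattern is \NP-complete for $i=0$~\cite{BV} and polynomial-time solvable for $i=1$~\cite{LPW1,LPW2}. By Theorem~\ref{thm:connected}, it is \NP-complete again for every $i\ge 5$. The case $i=5$ is the complete graph on nine vertices with two disjoint edges removed.

Section~\ref{sec:prelims} fixes notation and states the two problems that we reduce from. Section~\ref{sec:main} proves Theorem~\ref{thm:main} by a reduction from \textsc{Set Splitting}. Section~\ref{sec:connected} proves Theorem~\ref{thm:connected} by a reduction from a planar version of $3$-\textsc{SAT}. Section~\ref{sec:conclusion} lists the cases that remain open.

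\section{Preliminaries}\label{sec:prelims}

We write $[q]$ for $\{1,\dots,q\}$.

\subsection{Graph Theory}

All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and $G[U]$ for the subgraph induced by a set $U$. A set $U$ is \emph{connected} if $G[U]$ is connected. Two disjoint sets are \emph{adjacent} if some edge joins them. A set $D$ is \emph{dominating} if every vertex is in $D$ or has a neighbor in $D$. For a connected graph $H$, let $\gamma_c(H)$ be the minimum size of a connected dominating set. Thus $\gamma_c(H)\ge 2$ if and only if $H$ has no dominating vertex. A graph is \emph{$q$-connected} if it has more than $q$ vertices and stays connected after the deletion of any set of fewer than $q$ vertices.

We use two standard facts about planar graphs. Every minor of a planar graph is planar. A planar graph on $n\ge 3$ vertices has at most $3n-6$ edges, and hence has a vertex of degree at most five.

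\subsection{Graph Contraction}

Contracting an edge merges its two ends into one vertex, after which loops and parallel edges are discarded. We work with the usual equivalent description by partitions.

\begin{definition}[Witness Structure]
Let $\calW$ be a partition of $V(G)$ into non-empty connected sets, called \emph{witness sets}. The graph $G/\calW$ has vertex set $\calW$, and two witness sets are joined in it if they are adjacent in $G$. We call $\calW$ an \emph{$H$-witness structure} of $G$ if $G/\calW$ is isomorphic to $H$.
\end{definition}

A graph is contractible to $H$ if and only if it has an $H$-witness structure. In particular, \HC\ is in \NP. We say that two witness sets \emph{touch} if they are equal or adjacent.

\begin{observation}\label{obs:twins}
Let $\calW$ be an $H$-witness structure of $G$. Let $Q$ be a set of more than $|V(H)|$ vertices of $G$ that have the same open neighborhood. Then some witness set contains a vertex $t\in Q$ together with a neighbor of $t$.
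\end{observation}
\begin{proof}
Some witness set contains two vertices of $Q$. It is connected, so each of these two vertices has a neighbor in it.
\end{proof}

The next observation is well known (see~\cite{LPW1}). We include its proof for completeness.

\begin{observation}\label{obs:components}
Let $C_1,\dots,C_r$ be the components of $H$, and let $G$ be a connected graph. The disjoint union of $G,C_2,\dots,C_r$ is contractible to $H$ if and only if $G$ is contractible to $C_1$.
\end{observation}
\begin{proof}
If $G$ is contractible to $C_1$, then the union is clearly contractible to $H$. For the converse, put $G_1=G$ and $G_j=C_j$ for $j\ge2$. Contractions neither join nor remove components. So there is a permutation $\sigma$ of $[r]$ such that each $G_j$ is contractible to $C_{\sigma(j)}$. Contractibility is transitive, and following the cycle of $\sigma$ through $1$ shows that $G$ is contractible to $C_1$.
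\end{proof}

\subsection{Central Edges}

Let $H$ be a connected graph. An edge $x_1x_2$ of $H$ partitions the remaining vertices into four sets:
\begin{align*}
A_1&=N(x_1)\setminus N[x_2], & M&=N(x_1)\cap N(x_2),\\
A_2&=N(x_2)\setminus N[x_1], & F&=V(H)\setminus (N[x_1]\cup N[x_2]).
\end{align*}

\begin{definition}[Central Edge, Cost]
An edge is \emph{central} if some minimum connected dominating set contains both of its ends. The \emph{cost} of an edge $x_1x_2$ is the pair $(|F|,\nu)$, where $\nu$ is the number of pairs $(a_1,a_2)\in A_1\times A_2$ with $a_1a_2\notin E(H)$. Costs are compared lexicographically.
\end{definition}

The cost does not depend on the order of $x_1$ and $x_2$, and both notions are preserved by isomorphisms. If $H$ has no dominating vertex, then a minimum connected dominating set has at least two vertices, so $H$ has a central edge.

\subsection{Source Problems}

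An instance of \textsc{Set Splitting} consists of a finite set $X$ and a non-empty family $\calE$ of non-empty subsets of $X$. The question is whether $X$ can be partitioned into two sets $X_1,X_2$ such that every $e\in\calE$ meets both.

\begin{proposition}[\cite{Lovasz}; see also~\cite{GJ}]\label{prop:splitting}
\textsc{Set Splitting} is \NP-complete.
\end{proposition}

An instance of \textsc{Planar Monotone $3$-SAT} is a CNF formula together with a drawing. Each clause has between one and three literals, which are all positive or all negative. In the drawing, the variables are disjoint segments of a horizontal line. The positive clauses are horizontal segments above this line, and the negative clauses are horizontal segments below it. Each clause is joined to its variables by vertical segments, and there are no crossings. The question is whether the formula is satisfiable.

\begin{proposition}[\cite{dBK}]\label{prop:planar}
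\textsc{Planar Monotone $3$-SAT} is \NP-complete.
\end{proposition}

\section{Patterns Without a Dominating Vertex}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Until the final proof, $H$ is a connected graph on $h$ vertices with no dominating vertex. We fix a central edge $x_1x_2$ whose cost is minimum among all central edges of $H$, and let $A_1,A_2,M,F$ be the four sets that it defines. We also fix a minimum connected dominating set $D$ that contains $x_1$ and $x_2$, and put $D_0=D\setminus\{x_1,x_2\}$.

\paragraph*{Reduction}
Given an instance $(X,\calE)$ of \textsc{Set Splitting}, the reduction builds a graph $G$ as follows.
\begin{itemize}
\item[-] It starts with a copy of $H-\{x_1,x_2\}$.
\item[-] It adds the elements of $X$ as new vertices and makes $X$ a clique.
\item[-] For every $i\in[2]$, every $e\in\calE$, and every set $Y\subseteq X\cup M$ with $|Y|\le h$, it adds a set $T_i[e,Y]$ of $h+1$ new vertices, called \emph{terminals}. Each of them is made adjacent to every vertex of $e\cup Y\cup A_i$. Let $T_i$ be the union of all the sets $T_i[e,Y]$.
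\item[-] It adds all edges between $T_1$ and $T_2$.
\end{itemize}
There are no other edges. Thus every $t\in T_i[e,Y]$ satisfies
\begin{equation}\label{eq:nbr}
N_G(t)=e\cup Y\cup A_i\cup T_{3-i}.
\end{equation}
We have $|T_i|\le (h+1)\cdot|\calE|\cdot(|X|+h)^h$, so for fixed $H$ the reduction runs in polynomial time. The graph $G$ is connected. Indeed, $X\cup T_1\cup T_2$ is connected, and every component of $H-\{x_1,x_2\}$ contains a vertex of $A_1\cup A_2\cup M$, which has a neighbor in $T_1\cup T_2$.

Let us explain the design. The intended witness set of $x_i$ consists of $T_i$ and a part of $X$. It is connected exactly when this part meets every set in $\calE$. For $H=P_4$, the graph restricted to the terminals with $Y=\emptyset$ is essentially the gadget of Brouwer and Veldman~\cite{BV}.

For a general pattern, it is tempting to make every terminal adjacent to all of $M$. This fails. Suppose that $M$ contains vertices $m_1,m_2$ with $N[m_i]=N[x_i]$. Then $m_i$ can absorb all but one vertex of $T_i$, and the remaining terminal can play the role of $x_i$, whatever the instance is. On the other hand, a terminal with few neighbors says little about the witness set that contains it. The sets $Y$ resolve this conflict. For any witness structure, some choice of $Y$ gives a terminal enough neighbors to constrain its witness set, while offering it no new way to join that set.

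\begin{lemma}\label{lem:forward}
If $(X,\calE)$ is a \yes\ instance of \textsc{Set Splitting}, then $G$ is contractible to $H$.
\end{lemma}
\begin{proof}
Let $X_1,X_2$ be a partition of $X$ such that every $e\in\calE$ meets both parts. Put $W(x_i)=X_i\cup T_i$ for $i\in[2]$, and put $W(a)=\{a\}$ for every other vertex $a$ of $H$. The set $W(x_i)$ is connected, because $X_i$ is a clique and every terminal has a neighbor in $X_i$. The sets $W(x_1)$ and $W(x_2)$ are adjacent.

The vertices of $X$ have no neighbors in $H-\{x_1,x_2\}$. By~\eqref{eq:nbr}, the neighbors of $T_i$ in $H-\{x_1,x_2\}$ are exactly the vertices of $A_i\cup M$, since every vertex of $M$ lies in some set $Y$. These are also the neighbors of $x_i$ in $H$ other than $x_{3-i}$. Hence the sets $W(\cdot)$ form an $H$-witness structure of $G$.
\end{proof}

Most of the remaining section is devoted to the converse.

\begin{lemma}\label{lem:backward}
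If $G$ is contractible to $H$, then $(X,\calE)$ is a \yes\ instance of \textsc{Set Splitting}.
\end{lemma}

Fix an $H$-witness structure $\calW$ of $G$ and put $H'=G/\calW$. We use only that $H'$ is isomorphic to $H$, and we assume nothing about the isomorphism. For $i\in[2]$, let
\[
P_i=X\cup M\cup A_i\cup T_{3-i}.
\]
This set contains all neighbors of $T_i$. Note that
\begin{equation}\label{eq:compl}
V(G)\setminus P_i=F\cup A_{3-i}\cup T_i
\qquad\text{and}\qquad
V(G)\setminus (P_1\cup P_2)=F.
\end{equation}
We call a witness set \emph{$i$-full} if it touches every witness set that meets $P_i$. The $i$-full sets are those that behave like $x_i$. The first claim produces such sets, and it is the only place in this direction where we need the whole family of sets $Y$.

\begin{claim}\label{cl:exists}
For every $i\in[2]$ and $e\in\calE$, there is an $i$-full witness set that meets both $T_i$ and $e\cup A_i\cup T_{3-i}$.
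\end{claim}
\begin{proof}
From every witness set that meets $X\cup M$ and is \emph{not} $i$-full, choose one vertex of $X\cup M$. Let $Y$ be the set of chosen vertices. There are $h$ witness sets, so $|Y|\le h$, and the set $T_i[e,Y]$ exists. By Observation~\ref{obs:twins}, some witness set $W$ contains a terminal $t\in T_i[e,Y]$ and a neighbor $w$ of $t$. Since $w\in P_i$, the set $W$ meets $P_i$.

We show that $W$ is $i$-full. Let $W'$ be a witness set that meets $P_i$. If $W'$ is $i$-full, then it touches $W$, because $W$ meets $P_i$. Suppose that $W'$ is not $i$-full. If it meets $X\cup M$, then it contains a vertex of $Y$. Otherwise it contains a vertex of $A_i\cup T_{3-i}$. In both cases it contains a neighbor of $t$, so it touches $W$.

Thus $W$ is $i$-full. No vertex of $Y$ lies in an $i$-full set, so $w\notin Y$. By~\eqref{eq:nbr}, we get $w\in e\cup A_i\cup T_{3-i}$.
\end{proof}

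It remains to exclude $A_i$ and $T_{3-i}$ from the conclusion of Claim~\ref{cl:exists}. For this we use the choice of the edge $x_1x_2$.

\begin{claim}\label{cl:central}
Let $W_1$ be a $1$-full set and $W_2$ a $2$-full set, and suppose that they touch. Then $W_1\ne W_2$, and $W_1W_2$ is a central edge of $H'$. In particular, no witness set is both $1$-full and $2$-full.
\end{claim}
\begin{proof}
Let $D'$ consist of $W_1$, $W_2$, and all witness sets that meet $D_0$. We show that $D'$ is a connected dominating set of $H'$.

A witness set that meets $P_1\cup P_2$ touches $W_1$ or $W_2$. By~\eqref{eq:compl}, any other witness set contains a vertex $f\in F$. The set $D$ dominates $f$ in $H$, and $f$ is adjacent to neither $x_1$ nor $x_2$. So $f$ is in $D_0$ or has a neighbor in $D_0$. Hence $D'$ is dominating.

Since $H[D]$ is connected, every component $C$ of $H[D_0]$ contains a neighbor of $x_1$ or $x_2$. This neighbor lies in $A_1\cup A_2\cup M\subseteq P_1\cup P_2$. The component $C$ is also connected in $G$. Hence the witness sets that meet $C$ form a connected set in $H'$, and one of them touches $W_1$ or $W_2$. As $W_1$ and $W_2$ touch, $D'$ is connected.

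Therefore
\[
\gamma_c(H)=\gamma_c(H')\le|D'|\le |\{W_1,W_2\}|+\gamma_c(H)-2 .
\]
This forces $W_1\neq W_2$ and $|D'|=\gamma_c(H')$, so $W_1W_2$ is a central edge. The last statement follows because every witness set touches itself.
\end{proof}

\begin{claim}\label{cl:noT}
For $i\in[2]$, no $i$-full set meets $T_{3-i}$.
\end{claim}
\begin{proof}
By symmetry, let $i=1$. Suppose that a $1$-full set $W$ contains a terminal of $T_2$. This terminal is adjacent to all of $A_2\cup T_1$. Being $1$-full, $W$ also touches every witness set that meets $X\cup M$. So $W$ is $2$-full as well, contrary to Claim~\ref{cl:central}.
\end{proof}

\begin{claim}\label{cl:noA}
For $i\in[2]$, no $i$-full set meets $A_i$.
\end{claim}
\begin{proof}
By symmetry, let $i=1$. Suppose that a $1$-full set $W_1$ contains a vertex $a\in A_1$. The vertex $a$ is adjacent to all of $T_1$. If it were also adjacent to all of $A_2$, then $W_1$ would be $2$-full, as in the previous proof. Hence
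\begin{equation}\label{eq:nonnbr}
\text{$a$ has a non-neighbor in $A_2$.}
\end{equation}

By Claim~\ref{cl:exists}, there is a $2$-full set $W_2$ that meets $T_2$. Since $T_2\subseteq P_1$, the set $W_1$ touches $W_2$. By Claim~\ref{cl:central}, $W_1W_2$ is a central edge of $H'$. Let $A_1',A_2',M',F'$ be the four sets that this edge defines in $H'$; their members are witness sets. Let $(|F'|,\nu')$ be its cost, and let $(|F|,\nu)$ be the cost of $x_1x_2$. Since $H'$ is isomorphic to $H$, the choice of $x_1x_2$ gives
\begin{equation}\label{eq:min}
(|F'|,\nu')\ge(|F|,\nu).
\end{equation}

A witness set that does not touch $W_j$ is disjoint from $P_j$, because $W_j$ is $j$-full. By~\eqref{eq:compl}, this has three consequences:
\begin{itemize}
\item[-] every member of $F'$ is a subset of $F$;
\item[-] every member of $A_1'$ is a subset of $F\cup A_1\cup T_2$;
\item[-] every member of $A_2'$ is a subset of $F\cup A_2\cup T_1$.
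\end{itemize}
The members of $F'$ are disjoint and non-empty, so $|F'|\le |F|$. By~\eqref{eq:min} we have equality, and so the members of $F'$ cover $F$. It follows that the members of $A_1'$ are subsets of $A_1\cup T_2$, and the members of $A_2'$ are subsets of $A_2\cup T_1$.

Now consider a non-adjacent pair $(U_1,U_2)\in A_1'\times A_2'$. Every vertex of $T_2$ is adjacent to every vertex of $A_2\cup T_1$, and this set contains $U_2$. So $U_1$ is disjoint from $T_2$. In the same way, $U_2$ is disjoint from $T_1$. Moreover $a\notin U_1$, since $a\in W_1$ and $U_1\neq W_1$. Thus
\[
U_1\subseteq A_1\setminus\{a\}\qquad\text{and}\qquad U_2\subseteq A_2 .
\]
Fix one representative vertex in each witness set. Passing to representatives maps the non-adjacent pairs in $A_1'\times A_2'$ injectively to non-adjacent pairs in $(A_1\setminus\{a\})\times A_2$. Together with~\eqref{eq:nonnbr}, this gives $\nu'<\nu$. Since $|F'|=|F|$, this contradicts~\eqref{eq:min}.
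\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backward}]
Let $X_1$ be the set of vertices of $X$ that lie in $1$-full witness sets, and put $X_2=X\setminus X_1$. Consider any $e\in\calE$. By Claims~\ref{cl:exists}, \ref{cl:noT}, and~\ref{cl:noA}, the set $e$ meets a $1$-full set and also meets a $2$-full set. By Claim~\ref{cl:central}, the latter is not $1$-full. Hence $e$ meets both $X_1$ and $X_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in \NP. If $H$ is connected, then hardness follows from Proposition~\ref{prop:splitting} and Lemmas~\ref{lem:forward} and~\ref{lem:backward}. In general, we apply the reduction to a component of $H$ that has no dominating vertex, and add the other components of $H$ to the output. The reduction produces a connected graph, so Observation~\ref{obs:components} shows that this preserves the answer.
\end{proof}

\section{Highly Connected Patterns}\label{sec:connected}

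In this section we prove Theorem~\ref{thm:connected}. A dominating vertex can absorb any part of a gadget that its witness set can reach. We therefore attach the gadget at only four vertices, and use the connectivity of $H$ to keep all other witness sets out of it.

Let $H$ be a graph that is not trivially perfect. Fix a set $S=\{u,x,y,v\}$ of four vertices such that $ux,xy,yv\in E(H)$ and $uy,xv\notin E(H)$. The pair $uv$ may or may not be an edge. Put
\[
R=\begin{cases}\{u,x\}&\text{if } uv\notin E(H),\\ \{u,x,y\}&\text{if } uv\in E(H).\end{cases}
\]
In both cases $S\setminus R$ is a clique. We prove hardness under the following assumption, which is weaker than those of Theorem~\ref{thm:connected}.
\begin{itemize}
\item[$(\star)$] The graph $H$ is $5$-connected, and deleting at most $|R|$ vertices from $H$ never leaves a planar graph.
\end{itemize}

\paragraph*{Reduction}
Let $\varphi$ be an instance of \textsc{Planar Monotone $3$-SAT}, with variables numbered $1,\dots,n$ from left to right. The reduction starts with a copy of $H$, writes $z_0$ for $y$, and adds the following vertices and edges.
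\begin{itemize}
\item[-] It adds vertices $z_1,\dots,z_n$, and makes $z_n$ adjacent to $x$ and $v$.
\item[-] For every $j\in[n]$, it adds two \emph{literal vertices} $p_j$ and $q_j$, which stand for variable $j$ and its negation. Both are made adjacent to $z_{j-1}$, $z_j$, and $x$.
\item[-] For every clause, it adds a \emph{clause vertex} adjacent to $u$ and to the literals of the clause. If $uv\in E(H)$, then every clause vertex is also made adjacent to $y$.
\end{itemize}
Let $G$ be the resulting graph, and let $Z=V(G)\setminus V(H)$. Every neighbor of $Z$ in $V(H)$ belongs to $S$.

The witness set of $y$ will have to run along the chain from $z_0$ to $z_n$, using one literal of each variable. The remaining literals will have to connect the clauses to $x$. A chain of this kind was used by van 't Hof, Paulusma, and Woeginger~\cite{HPW} for the problem of finding two disjoint connected subgraphs.

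\begin{observation}\label{obs:planar}
The graph $\Gamma=G[Z\cup(S\setminus R)]$ is planar.
\end{observation}
\begin{proof}
Take the drawing of $\varphi$. Replace the segment of variable $j$ by the cycle $z_{j-1}p_jz_jq_j$, with $z_{j-1}$ and $z_j$ on the horizontal line, $p_j$ above it, and $q_j$ below it. Shrink each clause segment to a point. The positive clauses are then joined to the vertices $p_j$ in the upper half-plane, and the negative clauses to the vertices $q_j$ in the lower half-plane, without crossings. Finally, draw the path $z_nvy$ around the outside of the drawing. The only edges of $G[Z\cup\{y,v\}]$ not yet drawn join $y$ to clause vertices. These exist only when $y\in R$, and then they are not in $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:forward2}
If $\varphi$ is satisfiable, then $G$ is contractible to $H$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Let $W(y)$ consist of $z_0,\dots,z_n$ and the false literals. Let $W(x)$ consist of $x$, the true literals, and the clause vertices. Put $W(a)=\{a\}$ for every other vertex $a$ of $H$.

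The set $W(y)$ induces a path. The set $W(x)$ is connected, because $x$ is adjacent to all literals and every clause has a true literal. Consider an edge that has an end in $Z$ and joins two different sets. It joins $W(x)$ to $W(y)$, or $W(x)$ to $W(u)$, or $W(y)$ to $W(v)$. As $xy$, $xu$, and $yv$ are edges of $H$, the sets $W(\cdot)$ form an $H$-witness structure.
\end{proof}

\begin{lemma}\label{lem:backward2}
Assume $(\star)$. If $G$ is contractible to $H$, then $\varphi$ is satisfiable.
\end{lemma}

Fix an $H$-witness structure $\calW$ of $G$, and put $K=V(H)\setminus S$. There is no edge between $K$ and $Z$. Hence a witness set that avoids $S$ is contained in $K$ or in $Z$.

\begin{claim}\label{cl:inK}
Some witness set is contained in $K$.
\end{claim}
\begin{proof}
Suppose not, so that every witness set meets $Z\cup S$. Let $\calW_0$ be the family of witness sets that avoid $R$. We show that the subgraph of $G/\calW$ induced by $\calW_0$ is a minor of $\Gamma$, with branch sets $W\cap V(\Gamma)$ for $W\in\calW_0$. These sets are non-empty and pairwise disjoint.

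Let $W\in\calW_0$, and consider a path in $G[W]$ between two vertices of $\Gamma$. If the path enters $K$, then it leaves and re-enters $\Gamma$ at two distinct vertices of $S\setminus R$. These are adjacent, so the detour can be replaced by an edge of $\Gamma$. Hence $W\cap V(\Gamma)$ is connected.

Now suppose that distinct sets $W,W'\in\calW_0$ are joined by an edge that is not in $\Gamma$. Then both ends of this edge lie in $K\cup(S\setminus R)$. A member of $\calW_0$ that meets $K$ also meets $S\setminus R$, since it is connected and is not contained in $K$. So both $W$ and $W'$ meet the clique $S\setminus R$, and their branch sets are adjacent in $\Gamma$.

By Observation~\ref{obs:planar}, $\calW_0$ induces a planar subgraph of $G/\calW$. At most $|R|$ witness sets are missing from $\calW_0$. Since $G/\calW$ is isomorphic to $H$, this contradicts $(\star)$.
\end{proof}

\begin{claim}\label{cl:rigid}
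Every witness set contains exactly one vertex of $H$. If $W(a)$ denotes the witness set containing $a\in V(H)$, then $W(a)$ and $W(b)$ are adjacent if and only if $ab\in E(H)$.
\end{claim}
\begin{proof}
At most four witness sets meet $S$. In $G/\calW$, they separate the witness sets contained in $K$ from those contained in $Z$. The graph $G/\calW$ is $5$-connected, so by Claim~\ref{cl:inK} no witness set is contained in $Z$. Thus each of the $|V(H)|$ witness sets contains a vertex of $H$, and therefore exactly one.

Every edge $ab$ of $H$ makes $W(a)$ and $W(b)$ adjacent. The graph $G/\calW$ has exactly $|E(H)|$ edges, so it has no others.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backward2}]
Witness sets are connected, so by Claim~\ref{cl:rigid} every vertex of $Z$ lies in one of $W(u),W(x),W(y),W(v)$. The same claim shows that $W(u)$ is not adjacent to $W(y)$, and that $W(x)$ is not adjacent to $W(v)$.

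We first locate $z_n$. It is adjacent to both $x$ and $v$, so it lies in neither $W(x)$ nor $W(v)$. Suppose that $z_n\in W(u)$. Then $W(u)$ is adjacent to $W(v)$, so $uv\in E(H)$. In this case every clause vertex is adjacent to $y$, and so lies outside $W(u)$. The clause vertices are the only neighbors of $u$ in $Z$. Hence $W(u)=\{u\}$, a contradiction. We conclude that $z_n\in W(y)$. As $z_n$ is the only neighbor of $v$ in $Z$, we also get $W(v)=\{v\}$.

Every clause vertex is adjacent to $u$, and so lies outside $W(y)$. A path from $y$ to $z_n$ inside $W(y)$ therefore uses only literal vertices and the vertices $z_j$. It must contain $p_j$ or $q_j$ for every $j\in[n]$. For each variable, choose one of its literals that lies in $W(y)$ and make this literal false. Every literal outside $W(y)$ is then true.

Finally, let $c$ be a clause vertex. It lies in $W(u)$ or in $W(x)$. If $c\in W(u)$, then none of its literals lies in $W(y)$. If $c\in W(x)$, then $c$ has a neighbor in $W(x)$. This neighbor is neither $u$ nor $y$, so it is a literal of the clause. In both cases the clause has a literal outside $W(y)$, and it is satisfied.
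\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
By Proposition~\ref{prop:planar} and Lemmas~\ref{lem:forward2} and~\ref{lem:backward2}, it suffices to verify $(\star)$.

Suppose that $H$ is $9$-connected. After at most three vertices are deleted, the minimum degree is still at least six, so the remaining graph is not planar.

Suppose instead that $H$ has a set $B$ of five dominating vertices. No vertex of $S$ is dominating, so $B$ is disjoint from $S$. Deleting at most four vertices leaves a dominating vertex, so $H$ is $5$-connected. If $uv\notin E(H)$, then $|R|=2$. Here $B\cup\{x,y\}$ is a clique on seven vertices, and deleting at most two vertices leaves a $K_5$. If $uv\in E(H)$, then $|R|=3$. Here $B\cup S$ has nine vertices and only two non-adjacent pairs. Deleting at most three vertices leaves six of them, and these span at least $13>3\cdot 6-6$ edges. In both cases the remaining graph is not planar.
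\end{proof}

\section{Conclusion}\label{sec:conclusion}

We proved that \HC\ is \NP-complete for every connected pattern without a dominating vertex. We also proved it for every pattern that is not trivially perfect and that is $9$-connected or has at least five dominating vertices.

These results do not give a full dichotomy. Every connected pattern that is still unclassified is either trivially perfect, or has between one and four dominating vertices and is not $9$-connected. By~\cite{LPW1,LPW2} and Theorem~\ref{thm:connected}, and unless $\textsf{P}=\NP$, the smallest \NP-complete pattern with a dominating vertex has between six and nine vertices.

The reduction in Section~\ref{sec:main} increases the size of the instance by a polynomial whose degree depends on $H$. It therefore does not show that the trivial algorithm, which runs in time $|V(H)|^{n}\cdot n^{O(1)}$ on $n$-vertex graphs, is essentially optimal. We close with two questions. Does the Exponential Time Hypothesis exclude time $2^{o(n)}$ for every connected pattern without a dominating vertex? Is \HC\ solvable in polynomial time for every trivially perfect graph $H$?

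\end{document}
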